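\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\A{{\bf A}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\cC{\mathscr{C}}
\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cH{\mathscr{H}}
\def\cL{\mathscr{L}}
\def\cO{\mathscr{O}}
\def\cU{\mathscr{U}}
\def\cX{\mathscr{X}}
\def\cY{\mathscr{Y}}
\def\gM{\mathfrak{M}}
\def\oM{\overline{M}}
\def\tY{\widetilde{Y}}
\def\hk{hyper-K\"ahler}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
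\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title[Lagrangian coverings in unbounded degree]{Lagrangian coverings of hyper-K\"ahler manifolds of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{14J42, 14D06, 14D20, 14E30, 14J50}
\keywords{Hyper-K\"ahler manifolds, Lagrangian covering families, Lagrangian fibrations, symplectic singularities, Bridgeland stability.}

\begin{abstract}
O'Grady conjectured that every projective \hk\ manifold is covered by Lagrangian subvarieties. We prove this for all manifolds of K3$^{[3]}$-, K3$^{[4]}$- and K3$^{[6]}$-type that carry a line bundle of square $4d^2$, $2d^2$ and $10d^2$ respectively, with $d\ge1$. This gives infinitely many locally complete families in each of the dimensions $6$, $8$ and $12$. The proof places these manifolds in the singular loci of larger symplectic varieties, which have rational Lagrangian fibrations.
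\end{abstract}

\maketitle

\section{Introduction}

A \hk\ manifold $X$ is \emph{Lagrangian covered} if each of its points lies on a (possibly singular) Lagrangian subvariety. Manifolds with a Lagrangian fibration have this property, but a very general polarized \hk\ manifold has Picard number one and admits no such fibration. O'Grady conjectured that all projective \hk\ manifolds are nevertheless Lagrangian covered (see \cite{Voi22} and \cite[Conjecture~1.10]{GLZ22}).

The conjecture is known for several classical locally complete families: varieties of lines on cubic fourfolds, double EPW sextics, the LLSvS eightfolds of \cite{LLSvS17}, and the EPW cubes of \cite{IKKR19}. The last case is due to Feyzbakhsh--Guo--Liu--Zhang \cite{FGLZ25}, who also give a uniform treatment of the others. In these examples, $X$ is attached to a Fano fourfold, and the Lagrangian subvarieties come from its hyperplane sections. In a given dimension, these constructions reach only finitely many degrees.

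In this paper, we prove the conjecture for polarizations of unbounded degree in dimensions $6$, $8$ and $12$. We write $q$ for the Beauville--Bogomolov--Fujiki form, and we set
$$
e_3=4,\qquad e_4=2,\qquad e_6=10 .
$$

\begin{theo}\label{thm:main}
Let $n\in\{3,4,6\}$ and let $X$ be a projective \hk\ manifold of $\mathrm{K3}^{[n]}$-type. Assume that there are a class $h\in\NS(X)$ and a positive integer $d$ such that
$$
q(h)=e_nd^2 .
$$
Then $X$ is Lagrangian covered.
\end{theo}

The class $h$ need not be ample, and its divisibility is arbitrary. EPW cubes and LLSvS eightfolds occur for $d=1$, and each value of $d$ contributes at least one $20$-dimensional locally complete family. We do not prove the full conjecture: our argument does not apply to very general polarized manifolds of other degrees or dimensions (see Remark~\ref{rem:limits}).

The proof uses no projective model of $X$. We find $X$ inside a symplectic variety of larger dimension, whose terminalization has one more divisor class. The hypothesis on $q(h)$ ensures that this class and $h$ span a plane containing an isotropic vector, and the corresponding Lagrangian fibration induces a covering of $X$. The ambient varieties are provided by the following result.

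\begin{theo}\label{thm:stratum}
For $n=3,4,6$, there is a projective primitive symplectic variety $Y$, of dimension $20$, $10$, $20$ respectively, and an irreducible component $\Sigma$ of $\Sing(Y)$ whose normalization $X_0$ is a \hk\ manifold of $\mathrm{K3}^{[n]}$-type. The induced map $\Def^{\rm lt}(Y)\to\Def(X_0)$ is an isomorphism of germs.
\end{theo}

The geometric picture is the following. Let $(S,L)$ be a K3 surface of degree $2$, and let $M$ be the compactified Jacobian of degree $n$ of the linear system $|mL|$, where $m=2$ if $n=4$, and $m=3$ otherwise. The effective line bundles form, birationally, a projective bundle over $S^{[n]}$. We use a Bridgeland wall to obtain a birational model $\oM$ of $M$ that is singular along a variety birational to $S^{[n]}$. The locally trivial deformations of $\oM$ are one parameter short of those of $S^{[n]}$.

The missing parameter comes from a singularity in codimension two. For $m=2$, this is the singularity of O'Grady's moduli space \cite{OG99}; Sacc\`a \cite{Sac23} found the LLSvS eightfold, in a related way, as the base of the theta divisor of an intermediate Jacobian fibration. For $m=3$, we create the singularity by dividing by an involution whose fixed locus contains a relative Prym variety (as in \cite{MT07}) of codimension two. Quotients of this kind and their terminalizations were studied by Carini \cite{Car26}; see also \cite{DO26}. For $n=3$, the wall is the one used by Rizzo \cite{Riz25} to degenerate EPW cubes, and we compute the local structure of $\oM$ as in \cite{FMOS23} and \cite{Riz25}.

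The Lagrangian fibration is supplied by results of Mongardi--Onorati \cite{MO22} and Onorati--R\'ios Ortiz \cite{OR25}. On the deformations of $Y$, it is only a rational map, and it may be undefined along the whole of $\Sigma$. We deal with this by degenerating the fibration to the normal cone of $\Sigma$ (Proposition~\ref{prop:reduction}).

\subsection*{Structure of the paper}
Section~\ref{sec:general} collects the facts on singular symplectic varieties that we need, and shows how Lagrangian coverings pass to deformations and to singular strata.

In Section~\ref{sec:construction}, we construct $Y$ and prove Theorem~\ref{thm:stratum}.

In Section~\ref{sec:proof}, we find rational Lagrangian fibrations on deformations of $Y$ and deduce Theorem~\ref{thm:main}.

\section{Symplectic varieties and Lagrangian coverings}\label{sec:general}

We work over $\C$.

\subsection{Primitive symplectic varieties}\label{sec:facts}
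A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $Y$ with rational singularities and $H^1(Y,\cO_Y)=0$, whose space of reflexive $2$-forms is spanned by a form $\omega$ that is symplectic on the smooth locus. The space $H^2(Y,\Q)$ carries a pure Hodge structure and a Beauville--Bogomolov--Fujiki form $q$. A \emph{rational Lagrangian fibration} is a dominant meromorphic map $Y\dashrightarrow B$ whose general fibers are Lagrangian.

When $Y$ is projective, a \emph{terminalization} is a projective crepant birational morphism $\tY\to Y$ with $\tY$ $\Q$-factorial and terminal. It exists by \cite[Corollary~1.4.3]{BCHM10}. Pullback embeds $H^2(Y,\Q)$ in $H^2(\tY,\Q)$, isometrically up to a positive factor, and the image is orthogonal to the exceptional divisors.

We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:local} The period map identifies the base $\Def^{\rm lt}(Y)$ of the universal locally trivial deformation with an open subset of the quadric $q=0$ in $\P(H^2(Y,\C))$. A fiber is projective if it has a rational $(1,1)$-class of positive square. Being $\Q$-factorial and terminal is preserved by small deformations (\cite[Theorem~1.2, Proposition~5.5, Lemma~5.20]{BL22}).
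\item\label{F:simult} If $\tY\to Y$ is a terminalization, it deforms to a bimeromorphic morphism over all of $\Def^{\rm lt}(Y)$, the source being a locally trivial deformation of $\tY$ (\cite[Proposition~5.22]{BL22}).
\item\label{F:bir} Birational projective $\Q$-factorial terminal primitive symplectic varieties are locally trivial deformations of each other, and the induced map on $H^2$ is a parallel transport operator (\cite[Theorem~4.2]{LMP22}).
\item\label{F:Torelli} If $b_2\ge5$, two marked varieties in the same connected component of the marked moduli space and with the same period are bimeromorphic (\cite[Theorem~1.1]{BL22}).
\item\label{F:nef} Let $Y$ be projective, $\Q$-factorial and terminal, with $b_2\ge 5$, and let $f\in\NS(Y)$ be isotropic. There is a monodromy operator $\rho$ preserving the Hodge structure such that $\rho(f)$ or $-\rho(f)$ is nef on some $\Q$-factorial terminal primitive symplectic birational model of $Y$. Here $\rho$ is a product of reflections in prime exceptional divisors, and the model is given by the cone theorem (\cite[Theorem~1.2 and Section~5]{LMP22}; see also \cite[Section~2.3]{KL25}).
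\item\label{F:open} If a class $f$ defines a Lagrangian fibration on $Y$, it does so on all small locally trivial deformations of $(Y,f)$ (\cite[Theorem~B]{OR25}).
\end{enumerate}

\subsection{Deformations of Lagrangian covered manifolds}

\begin{lemm}\label{lemm:spread}
Let $\cX\to B$ be a smooth proper family of \hk\ manifolds over a connected manifold. If the union of the Lagrangian subvarieties of the fibers has nonempty interior in $\cX$, every fiber is Lagrangian covered.
\end{lemm}

\begin{proof}
By connectedness, we may assume that $B$ is a small ball. Let $2n$ be the relative dimension. The space of relative effective $n$-cycles has countably many irreducible components, and they are proper over $B$ because the fibers are K\"ahler (\cite{Fuj78}).

An effective $n$-cycle $W$ on $\cX_b$ has Lagrangian components if and only if $[W]\cdot[\omega_b]=0$. Indeed, this equality gives $\int_W\omega_b\bar\omega_b\kappa^{n-2}=0$ for a K\"ahler form $\kappa$, and the integrand is positive wherever $\omega_b|_W\ne0$. The condition is closed and analytic, so the union in the statement is a countable union of closed analytic subsets of $\cX$. By Baire's theorem, one of them is $\cX$.
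\end{proof}

When $B$ is a point, the proof shows that a Lagrangian covered manifold is swept out by a single irreducible family of Lagrangian subvarieties. Our definition therefore agrees with the usual one.

\begin{lemm}\label{lemm:defclass}
Let $X$ and $X'$ be of $\mathrm{K3}^{[n]}$-type, with $n-1$ prime. Let $h\in \NS(X)$ and $h'\in\NS(X')$ be primitive classes of positive square that correspond under an isometry $H^2(X,\Z)\simeq H^2(X',\Z)$. If all small deformations of $(X',h')$ are Lagrangian covered, so is $X$.
\end{lemm}

\begin{proof}
Changing signs, we may assume that $h$ and $h'$ lie in the positive cones. Composing if necessary with the reflection in a vector of square $2$ in $h^\perp$, we may also assume that the isometry preserves the orientation. Since $n-1$ is prime, it is then a parallel transport operator (\cite[Section~9]{Mar11}). The two pairs thus lie in the same connected family of marked pairs (\cite[Corollary~5.11]{Mar11}), and we apply Lemma~\ref{lemm:spread} along a chain of Kuranishi families.
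\end{proof}

\subsection{Singular strata}
Let $Y$ be a projective primitive symplectic variety, let $\Sigma$ be an irreducible component of $\Sing(Y)$ of dimension $2n>0$, and let $\nu\colon X\to Y$ be its normalization. By \cite[Theorem~2.5]{Kal06}, the variety $X$ has symplectic singularities. Its symplectic form is the pullback $\nu^*\omega$ (in the sense of \cite{KS21}).

A locally trivial deformation of $Y$ induces one of $\Sing(Y)$, hence one of $X$. This has the following consequence (compare with \cite{OPR23}).

\begin{lemm}\label{lemm:injective}
The map $\nu^*\colon H^2(Y,\Q)\to H^2(X,\Q)$ is injective.
\end{lemm}

\begin{proof}
Its kernel is a sub-Hodge structure of $H^2(Y_t,\Q)$ for all $t\in\Def^{\rm lt}(Y)$. For $t$ small, its complexification does not contain $\omega_t$, so it is of type $(1,1)$ and orthogonal to $\omega_t$. By \ref{F:local}, the classes $\omega_t$ span $H^2(Y,\C)$.
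\end{proof}

For $k\ge1$, consider the $2k$-dimensional cone
$$
N_k=\{A\in\End(\C^{k+1})\mid \rk A\le1,\ \tr A=0\},
$$
with its crepant resolution $T^*\P^k\to N_k$. We say that $\Sigma$ is \emph{of type $N_k$} if the germ of $Y$ at some point of $\Sigma$ is analytically isomorphic to $(\C^{2n}\times N_k,0)$.

\begin{prop}\label{prop:reduction}
Assume that $\Sigma$ is of type $N_k$ and that its normalization $X$ is a \hk\ manifold. If $Y$ has a rational Lagrangian fibration $\varphi\colon Y\dashrightarrow B$, then $X$ is Lagrangian covered.
\end{prop}

\begin{proof}
Let $t\colon\cY\to\A^1$ be the deformation of $Y$ to the normal cone of $\Sigma$, with its projection $\mathrm{pr}\colon\cY\to Y$. Identify a small open subset $V\subseteq Y$ with a neighborhood of the origin in $\C^{2n}\times N_k$. Since $N_k$ is a cone, we have
$$
\mathrm{pr}^{-1}(V)=\{(z,A,t)\in\C^{2n}\times N_k\times\A^1\mid (z,tA)\in V\},
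$$
and $\mathrm{pr}(z,A,t)=(z,tA)$. Let $\cC$ be the component of the fiber $t=0$ that meets this set. The morphism $t$ is smooth at the general point of $\cC$.

We first expand the restriction $\omega_t$ of $\mathrm{pr}^*\omega$ to the fibers of $t$. The form $\omega$ extends to a symplectic form on the crepant resolution $\widehat V\subseteq\C^{2n}\times T^*\P^k$ of $V$. Its restriction to the exceptional locus $R=(\Sigma\cap V)\times\P^k$ is the pullback of the symplectic form $\omega_X=\nu^*\omega$. Let $x_j$ be local coordinates on $\P^k$ and let $y_i$ be the dual coordinates on the cotangent spaces. The vectors $\partial/\partial x_j$ lie in the kernel of $\omega|_R$, so the matrix $(a_{ij})$ of the coefficients of $dy_i\wedge dx_j$ in $\omega$ is invertible along $R$. Substituting $ty$ for $y$, we obtain
\begin{equation}\label{eqn:expansion}
\omega_t=\omega_X+t\omega'+O(t^2).
\end{equation}
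On the $2k$-dimensional vertical space $\{dz=0\}$, the form $\omega'$ is the sum of $\sum a_{ij}|_R\,dy_i\wedge dx_j$ and of terms in $dx_i\wedge dx_j$. It is therefore nondegenerate on this space.

The fibers of $\psi=(\varphi\circ\mathrm{pr},t)\colon\cY\dashrightarrow B\times\A^1$ define a foliation $\cL$ of rank $n+k$, tangent to the fibers of $t$ and isotropic for $\omega_t$. A foliation on a smooth variety is regular in codimension one, so $\cL$ is a subbundle of $T_{\cY/\A^1}$ near a general point $p=(z,A,0)$ of $\cC$.

Let $K\subseteq\cL_p$ be the subspace of vertical vectors. Extend $b,b'\in K$ to sections $b_t,b'_t$ of $\cL$ along the curve $t\mapsto(z,A,t)$. Their $z$-components are $O(t)$, so \eqref{eqn:expansion} gives
$$
0=\omega_t(b_t,b'_t)=t\,\omega'(b,b')+O(t^2).
$$
Hence $K$ is isotropic for $\omega'$, and $\dim K\le k$. The image of $\cL_p$ in $T_z\Sigma$ thus has dimension at least $n$. It is isotropic for $\omega_X$, so it is Lagrangian.

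It remains to see that the leaf through $p$ is algebraic. Let $\cY^\circ$ be a dense open subset on which $\psi$ is a smooth morphism, and let $\cG\subseteq\cY\times\cY$ be the closure of the component of $\cY^\circ\times_{B\times\A^1}\cY^\circ$ that contains the diagonal. It is irreducible of dimension $\dim\cY+n+k$. Since $\cC$ is a divisor, the fiber $\cG_p$ of the first projection has dimension at most $n+k$ for $p\in\cC$ general. In a foliation chart around $p$, the pairs of points on a same local leaf form a connected manifold. This manifold has a nonempty open subset contained in $\cG$, so it is entirely contained in $\cG$. The local leaf through $p$ is therefore Zariski dense in a component of $\cG_p$.

The closure of the image of this component in $\Sigma$ gives a Lagrangian subvariety of $X$ through $z$. The points $z$ obtained in this way fill an open subset of $X$, and we conclude by Lemma~\ref{lemm:spread}.
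\end{proof}

\section{A symplectic variety with a stratum of K3$^{[n]}$-type}\label{sec:construction}

Let $(S,L)$ be a K3 surface with $\Pic(S)=\Z L$ and $L^2=2$. It is a double cover $\pi\colon S\to\P^2$, with covering involution $\tau$. The transcendental lattice $T=L^\perp$ has rank $21$ and contains a hyperbolic plane. We fix one of the following sets of parameters.
$$
\begin{array}{c|cccccc}
n& m& a& k& \beta&\alpha^2&\gamma\\ \hline
3& 3& 2& 7& -1& 2&2\\
4& 2& 0& 1& -1/2& 3/4&2\\
6& 3& 1& 4& -1/2& 5/4&5
\end{array}
$$
In the Mukai lattice of $S$, we consider the vectors
$$
v=(0,L,-a),\qquad s=v(\cO_S)=(1,0,1),\qquad w=mv,\qquad u=w-s.
$$
They satisfy
$$
v^2=2,\qquad u^2=2n-2,\qquad (u,v)=2m-a,\qquad (u,s)=k+1 .
$$
The lattice $\cH=\Z v\oplus\Z s$ is primitive and hyperbolic. The algebraic classes orthogonal to $\cH$ are the multiples of the vector
\begin{equation}\label{eqn:xi}
\xi=(1,-L,-1),\qquad \xi=(1,0,-1),\qquad \xi=(2,-L,-2),
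\end{equation}
for $n=3,4,6$ respectively. Note that $\xi^2=e_n$.

\subsection{The moduli space $M$}
Let $M$ be the moduli space of Gieseker semistable sheaves on $S$ with Mukai vector $w$. It is a $\Q$-factorial projective primitive symplectic variety of dimension $2m^2+2=2(n+k)$, with dense stable locus and $H^2(M,\Q)\simeq w^\perp\otimes\Q$ (\cite{KLS06,PR13,PR14,PR18,PR20}). In particular, $\NS(M)$ has rank $2$. It contains a nonzero isotropic class, given by the support morphism $M\to|mL|$.

For $m=3$, the variety $M$ is terminal. For $m=2$, it is singular along the $8$-dimensional locus $P$ of direct sums of two sheaves with Mukai vector $v$. The blow-up of $P$ is then a manifold of OG10-type, with irreducible exceptional divisor (\cite{OG99,LS06,PR13}). We add one fact to the list of Section~\ref{sec:facts}.
\begin{enumerate}[label=(F\arabic*),start=7]
\item\label{F:SYZ} On a manifold of OG10-type, and on a locally trivial deformation of $M$ for $m=3$, every nonzero nef isotropic line bundle defines a Lagrangian fibration (\cite[Theorem~2.2]{MO22}, \cite[Theorem~A]{OR25}).
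\end{enumerate}

\subsection{The singular model $\oM$}
Let $\sigma$ be the geometric stability condition with central charge
$$
Z_\sigma(x)=\bigl(\exp((\beta+i\alpha)L),x\bigr),\qquad\alpha>0.
$$
It exists by \cite[Lemma~6.2]{Bri08}: a spherical sheaf of rank $r>0$ with $c_1=r\beta L$ has charge $r\alpha^2-1/r$, which is positive in our three cases. The relation $\alpha^2+\beta^2+a\beta=1$ gives
$$
Z_\sigma(s)=-\beta Z_\sigma(v).
$$
The classes $s$, $v$, $u$ and $w$ therefore have the same phase, and $\sigma$ lies on the wall associated with $\cH$.

\begin{lemm}\label{lemm:stable}
\textnormal{(a)} The sheaf $\cO_S$ is $\sigma$-stable.

\noindent\textnormal{(b)} Let $\cF$ be a line bundle on a smooth curve in $|L|$, with Mukai vector $v$ and $H^0(\cF)=0$. Then $\cF$ is $\sigma$-stable.

\noindent\textnormal{(c)} There exist $\sigma$-stable objects with Mukai vector $u$, and $\sigma$ lies on a divisorial wall for $u$.
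\end{lemm}

\begin{proof}
For an object $A$ of the heart, of rank $r$ and first Chern class $cL$, put
$$
\epsilon(A)=\frac{1}{2\alpha}\operatorname{Im}Z_\sigma(A)=c-\beta r\in|\beta|\,\Z_{\ge0}.
$$
An object with $\epsilon=0$ is an extension of a sheaf of finite length by a shifted sheaf, so it has no nonzero map to $\cO_S$ or $\cF$. Moreover, a proper subobject of $\cO_S$ or $\cF$ with the same value of $\epsilon$ has smaller phase. Since $\epsilon(\cO_S)=|\beta|$ and $\epsilon(\cF)=1$, this proves (a), and also (b) when $\beta=-1$.

Assume $\beta=-1/2$, and let $A\subsetneq\cF$ be a stable subobject whose phase is at least that of $\cF$. Then $\epsilon(A)=1/2$, so $A$ is a sheaf of odd rank $r\ge1$. Write $v(A)\exp(-\beta L)=(r,L/2,b)$. We have
$$
Z_\sigma(A)=r\alpha^2-b+i\alpha,\qquad Z_\sigma(\cF)=a-1+2i\alpha,
$$
so the inequality on phases gives $b\ge r\alpha^2+(1-a)/2\ge5/4$. On the other hand, $v(A)^2\ge-2$ gives $rb\le5/4$. Thus $r=1$ and $b=5/4$, that is, $v(A)=s$. By (a), we get $A\simeq\cO_S$, which contradicts $H^0(\cF)=0$.

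For (c), we apply \cite[Theorem~5.7]{BM14b} to the primitive vector $u$. Stable objects exist unless $\cH$ contains an isotropic class $x$ with $(u,x)=1$, or an effective spherical class $x$ with $(u,x)<0$. The first case does not occur, since $(u,v)$ and $(u,s)$ are divisible by $\gamma$.

If $a=0$, the only effective spherical class in $\cH$ is $s$, and $(u,s)>0$. If $a\ne0$, write a spherical class as $x=\lambda v+\mu(s-\frac a2v)$, with $\mu\in\Z$. Since $\beta=-a/2$, we have $Z_\sigma(x)=\lambda Z_\sigma(v)$, so $\lambda>0$ when $x$ is effective. The equation $x^2=-2$ reads $\lambda^2=(1+\frac{a^2}4)\mu^2-1$, and it implies $\lambda\ge\frac a2|\mu|$. Therefore
$$
(u,x)=(2m-a)\bigl(\lambda+\tfrac a2\mu\bigr)\ge0 .
$$

Finally, the wall is divisorial by the same theorem. For $a\ne0$, the spherical class $av-s$ is orthogonal to $u$. For $a=0$, the isotropic class $v-s$ satisfies $(u,v-s)=2$.
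\end{proof}

Let $\oM=M_\sigma(w)$ be the good moduli space of $\sigma$-semistable objects with Mukai vector $w$. It is a proper algebraic space. Its germ at a polystable object $A$ is the quotient by $\operatorname{Aut}(A)$ of the zero locus of the Yoneda square on $\Ext^1(A,A)$ (\cite[Corollary~4.1]{AS23}). This is a quiver variety, hence a symplectic singularity, in which the nonstable locus is a union of symplectic leaves (\cite{BS21}). The space $\oM$ is normal and irreducible as soon as it contains a stable object (\cite{AS23}).

We also fix a generic stability condition $\sigma_+$ close to $\sigma$.

\begin{lemm}\label{lemm:Mbar}
The space $\oM$ is a projective primitive symplectic variety. It has a dense open subset in common with $M$, which contains the points $[\cF_1\oplus\dots\oplus\cF_m]$ with $\cF_i$ as in Lemma~\textnormal{\ref{lemm:stable}(b)}.
\end{lemm}

\begin{proof}
The stacks of Gieseker semistable sheaves and of $\sigma$-semistable objects are both open in the stack of complexes, and $\bigoplus\cF_i$ is a closed point of each. Their intersection therefore contains open neighborhoods $\cU_1$ and $\cU_2$ of this point that are saturated in the first and in the second stack respectively. A point of $\cU_1\cap\cU_2$ has the same closure in the two stacks, and this closure lies in $\cU_1\cap\cU_2$. Hence $\cU_1\cap\cU_2$ is saturated in both, and its good moduli space is open in $M$ and in $\oM$.

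The Gieseker stable sheaves in this open set are closed points with scalar automorphisms, so they are $\sigma$-stable. It follows that $\oM$ is normal, irreducible and birational to $M$. By the local description, it has symplectic singularities, with the Mukai form as symplectic form.

The same holds for $M_+=M_{\sigma_+}(w)$, which is projective (\cite[Theorem~1.3]{BM14a}). The variety $M_+$ carries a nef rational divisor class associated with $\sigma$, which vanishes exactly on the curves contracted by $M_+\to\oM$ (\cite[Theorem~4.1]{BM14a}). By \ref{F:bir}, fact \ref{F:SYZ} applies to a terminalization of $M_+$. The class is thus semiample, by \ref{F:SYZ} if it is isotropic and by the base-point-free theorem otherwise. The contraction that it defines has the same fibers as $M_+\to\oM$, so its target is $\oM$, which is therefore projective. It is primitive because it is birational to $M$.
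\end{proof}

The moduli space $X_+=M_{\sigma_+}(u)$ is a \hk\ manifold of K3$^{[n]}$-type, and $H^2(X_+,\Z)$ is identified with
$$
\Lambda=u^\perp
$$
(\cite[Theorem~3.6]{BM14b}). By Lemma~\ref{lemm:stable}, the morphism
\begin{equation}\label{eqn:sum}
X_+\longrightarrow\oM,\qquad F\longmapsto[\cO_S\oplus F],
\end{equation}
is birational onto its image $\Sigma$. The next computation is analogous to \cite[Lemma~4.5]{Riz25}.

\begin{lemm}\label{lemm:local}
If $F\in X_+$ is $\sigma$-stable, the germ of $\oM$ at $[\cO_S\oplus F]$ is isomorphic to $(\C^{2n}\times N_k,0)$. In particular, $\Sigma$ is a component of $\Sing(\oM)$ of type $N_k$.
\end{lemm}

\begin{proof}
The objects $\cO_S$ and $F$ are stable, nonisomorphic and of the same phase, so $W=\Ext^1(\cO_S,F)$ has dimension $(u,s)=k+1$. For $A=\cO_S\oplus F$, we have
$$
\Ext^1(A,A)=\Ext^1(F,F)\oplus W\oplus W^\vee,
$$
where the first summand has dimension $2n$. The Yoneda square of $(z,x,y)$ vanishes if and only if $\langle x,y\rangle=0$. The group $\operatorname{Aut}(A)$ acts through $\C^*$, with weights $0$, $1$, $-1$ on the three summands. The quotient map is $(z,x,y)\mapsto(z,x\otimes y)$.
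\end{proof}

\subsection{The involution and its fixed locus}
Assume $m=3$, and consider the involutive anti-autoequivalence
$$
\Phi(A)=\tau^*R\mathscr{H}om\bigl(A,\cO_S(-aL)\bigr)[1].
$$
It fixes $w$ and preserves the Gieseker semistable sheaves with this Mukai vector. Since $\beta=-a/2$, it also preserves $\sigma$-semistability (\cite[Proposition~2.11]{BM14b}). It thus induces compatible involutions $\iota$ of $M$ and $\oM$.

\begin{lemm}\label{lemm:involution}
The involution $\iota$ is symplectic and acts trivially on $H^2(M,\Q)$. Its fixed locus in $M$ has a component $P$ of codimension $2$ that meets the smooth locus. On $\oM$, it maps the set of points considered in Lemma~\textnormal{\ref{lemm:local}} to a disjoint set.
\end{lemm}

\begin{proof}
A general curve in $|3L|\simeq\P^{10}$ is not $\tau$-invariant, so $\iota$ is not the identity. Let $\Gamma\subseteq\P^2$ be a general cubic. The curve $C=\pi^{-1}(\Gamma)$ has genus $10$, and the line bundles $A$ of degree $n=9-3a$ on $C$ are smooth points of $M$. We have
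$$
\Phi(A)=\tau^*A^{-1}\otimes\pi^*\cO_\Gamma(3-a),\qquad A\otimes\tau^*A=\pi^*\Nm(A).
$$
Hence $A$ is fixed whenever $\Nm(A)=\cO_\Gamma(3-a)$. These line bundles depend on $9$ parameters, and so does $\Gamma$. We obtain a fixed subvariety $P$ of dimension $18$.

The fixed locus of an antisymplectic involution is Lagrangian in the smooth locus, so $\iota$ is symplectic. The fixed locus then has even codimension there, and $P$ is a component of it. Being symplectic, $\iota$ acts trivially on the transcendental part of $H^2(M,\Q)$. It fixes an ample class and the class of the support morphism, so it also acts trivially on $\NS(M)$.

Finally, the stable factors of $\Phi(\cO_S\oplus F)$ are $\cO_S(-aL)[1]$ and the nonspherical object $\Phi(F)$. Neither is isomorphic to $\cO_S$.
\end{proof}

We set $G=\{1,\iota\}$ if $m=3$, and $G=\{1\}$ if $m=2$. In both cases, $M/G$ and $\oM/G$ are birational projective primitive symplectic varieties, and $H^2(M/G,\Q)=H^2(M,\Q)$. By Lemma~\ref{lemm:involution}, the variety $\Sigma$ maps birationally onto a component of $\Sing(\oM/G)$ of type $N_k$, which we still call $\Sigma$.

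The variety $M/G$ has a transversal $A_1$-singularity at the general point of the image of $P$. Its blow-up defines a divisor $E$ over $M/G$ with discrepancy $0$. Discrepancies over $M/G$ and $\oM/G$ agree, since both are the vanishing orders of the top power of the symplectic form.

\begin{lemm}\label{lemm:exceptional}
Every divisor that is exceptional over $M/G$ is exceptional over $\oM/G$. The center of $E$ on $\oM/G$ does not contain $\Sigma$.
\end{lemm}

\begin{proof}
Let $m=3$. A prime divisor on $\oM$ has discrepancy $0$ over the terminal variety $M$, so it is a divisor on $M$. Taking quotients gives the first assertion. The second holds because $N_k$ has a small resolution for $k\ge2$, so that $\oM/G$ is terminal at the general point of $\Sigma$.

Let $m=2$. Then $E$ is the only exceptional divisor over $M$ with discrepancy $0$. By Lemma~\ref{lemm:Mbar}, its center on $\oM$ is the $8$-dimensional subvariety with general point $[\cF_1\oplus\cF_2]$. This center is different from $\Sigma$, which also has dimension $8$.
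\end{proof}

\subsection{The variety $Y$}
By \cite[Corollary~1.4.3]{BCHM10}, we can extract the divisor $E$ from $\oM/G$. Passing to the relative ample model of $-E$, we obtain a crepant birational morphism
$$
Y\longrightarrow\oM/G
$$
such that $E$ is a $\Q$-Cartier divisor on $Y$ and $-E$ is relatively ample. This morphism is an isomorphism away from the center of $E$. The variety $Y$ is projective and primitive symplectic. By Lemma~\ref{lemm:exceptional}, the strict transform of $\Sigma$ is a component of $\Sing(Y)$ of type $N_k$. We call it $\Sigma$ again, and we let $\nu\colon X_0\to Y$ be its normalization.

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:stratum}}]
The variety $X_0$ is symplectic and birational to $X_+$. By \ref{F:bir}, a terminalization $X'_0$ of $X_0$ is a manifold of K3$^{[n]}$-type. Lemma~\ref{lemm:injective} gives injections
$$
H^2(Y,\Q)\xrightarrow{\ \nu^*\ }H^2(X_0,\Q)\longrightarrow H^2(X'_0,\Q)\simeq\Q^{23}.
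$$
The first space contains the transcendental part, which has dimension $21$ as for $M$, the pullback $\eta$ of an ample class on $\oM/G$, and the class of $E$. Its dimension is thus at least $23$, and both maps are bijective. In particular, an ample class on $X'_0$ comes from $X_0$, so that $X'_0=X_0$.

The isomorphism $\nu^*$ sends the period of a deformation of $Y$ to the period of the induced deformation of $X_0$. By \ref{F:local}, it maps one period quadric to the other, and $\Def^{\rm lt}(Y)\to\Def(X_0)$ is an isomorphism of germs.
\end{proof}

The proof shows that $\nu^*$ multiplies the quadratic forms by a positive rational number. Let $\tY$ be a terminalization of $Y$, and put $V=H^2(\tY,\Q)$. We rescale the form on $V$ so that $\nu^*$ becomes an isometry. Using the birational map $X_0\dashrightarrow X_+$, we may then write
$$
H^2(Y,\Q)=\Lambda_\Q\subseteq V.
$$
By \ref{F:bir}, the space $V$ is also the second cohomology of a terminalization of $M/G$, so it contains $H^2(M,\Q)$. We compare these two subspaces. Let
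$$
\Lambda_0=\cH^\perp\subseteq\Lambda,\qquad\text{so that}\qquad\Lambda_{0,\Q}=T_\Q\oplus\Q\xi .
$$

\begin{prop}\label{prop:ell}
There is a class $\ell\in V$, orthogonal to $\Lambda$, such that
$$
q(\ell)=-e_n\qquad\text{and}\qquad H^2(M,\Q)=\Lambda_{0,\Q}\oplus\Q\ell .
$$
\end{prop}

\begin{proof}
The transcendental part of $V$ is $T_\Q$, and we saw that
$$
\Lambda_\Q=T_\Q\oplus\Q\eta\oplus\Q E.
$$
The morphism \eqref{eqn:sum} contracts the curves of S-equivalent objects in $X_+$. Such curves exist by Lemma~\ref{lemm:stable}(c), and $\xi$ vanishes on them, since it is proportional to the nef class associated with the wall. As $\NS(X_+)$ has rank $2$, we get $\Q\eta=\Q\xi$.

Since $M/G$ is $\Q$-factorial, $H^2(M,\Q)$ is the orthogonal complement in $V$ of the divisors that are exceptional over $M/G$. By Lemma~\ref{lemm:exceptional}, it contains $\eta$, hence $\xi$. The plane $\NS(M)_\Q$ contains a nonzero isotropic vector, so its discriminant is $-1$ modulo squares. The line orthogonal to $\xi$ in this plane is thus spanned by a vector $\ell$ with $q(\ell)=-q(\xi)=-e_n$. This vector is orthogonal to $T$, $\xi$ and $E$, hence to $\Lambda$.
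\end{proof}

\section{Lagrangian fibrations on deformations of $Y$}\label{sec:proof}

Let $\gM$ be the connected component of the marked moduli space that contains $\tY$, and let $\Omega$ be a small neighborhood of the period of $\tY$ in the period domain of $V$.

A point $p\in\Omega\cap\P(\Lambda_\C)$ defines a locally trivial deformation $Y_p$ of $Y$. Its singular locus has a component of type $N_k$, whose normalization $X_p$ is the deformation of $X_0$ with period $p$.

Similarly, a point $p\in\Omega\cap\P(H^2(M,\C))$ defines a locally trivial deformation $M_p$ of $M$. The group $G$ acts on the universal family, and it acts trivially on the base by Lemma~\ref{lemm:involution} and \ref{F:local}. Averaging local lifts of vector fields on the base, we see that this family is equivariantly locally trivial. The quotients $M_p/G$ therefore form a locally trivial deformation of $M/G$.

By \ref{F:simult}, \ref{F:bir} and \ref{F:Torelli}, each of the varieties $Y_p$ and $M_p/G$ is bimeromorphic to all members of $\gM$ with period $p$. Both are defined when $p$ belongs to
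$$
\Omega_0=\Omega\cap\P(\Lambda_{0,\C}).
$$

\subsection{Choice of the polarization}

\begin{lemm}\label{lemm:lattice}
Let $h\in\Lambda$ be a primitive vector with $q(h)=e_nd^2$, where $d\ge1$. There is an isometry of $\Lambda$ that sends $h$ to a vector of $\Lambda_0$ whose orthogonal hyperplane meets $\Omega_0$.
\end{lemm}

\begin{proof}
We first check that the divisibility of $h$ is $1$ or $\gamma$. It divides $2n-2$. Write $\Lambda$ as the orthogonal sum of an even unimodular lattice and $\Z\delta$, with $q(\delta)=2-2n$. In the cases to be excluded, $h$ takes the following form, with $x$ in the unimodular summand.
\begin{itemize}
\item For $n=3$, we have $h=4x+b\delta$ with $b$ odd. Then $d^2\equiv-1\pmod 8$.
\item For $n=4$, we have $h=3x+b\delta$ with $b$ prime to $3$. Then $2d^2$ is divisible by $3$ but not by $9$.
\item For $n=6$, we have $h=2x+b\delta$ with $b$ odd. Then $10d^2\equiv6\pmod8$.
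\end{itemize}
All three are impossible.

By \eqref{eqn:xi}, the vector $\xi-u$ is divisible by $2$ for $n\in\{3,4\}$, and $\xi+2u$ is divisible by $5$ for $n=6$. Hence $\xi$ has divisibility $\gamma$ in $\Lambda$.

Fix a hyperbolic plane $U\subseteq T$. If $h$ has divisibility $1$, let $h_1\in U$ be a primitive vector of square $q(h)$. Otherwise, we have $h/\gamma=b\xi/\gamma$ in the cyclic group $\Lambda^\vee/\Lambda$, with $b$ prime to $\gamma$. This implies $q(h)\equiv b^2q(\xi)\pmod{2\gamma^2}$, so we can choose a primitive vector $y\in U$ such that $h_1=b\xi+\gamma y$ has square $q(h)$. In both cases, $h_1$ is a primitive vector of $\Lambda_0$ with the same square and the same class in $\Lambda^\vee/\Lambda$ as $h$. By Eichler's criterion (\cite[Proposition~3.3]{GHS09}), it is in the orbit of $h$.

The lattice $\Lambda_0$ has signature $(3,19)$. The real lines whose orthogonal hyperplane meets $\Omega_0$ form an open set, which contains isotropic lines. Rational points are dense in the real isotropic quadric, so this open set contains the line spanned by an isotropic vector $x\in\Lambda_0$ with $(x,h_1)\neq0$. Choose $y\in\Lambda_0\cap x^\perp$ with $q(y)\ne0$. For $j\in\Z$, the transvection
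$$
z\longmapsto z-j(y,z)x+j(x,z)y-\tfrac12j^2q(y)(x,z)x
$$
is an isometry of $\Lambda$ that preserves $\Lambda_0$. As $j\to\infty$, the line spanned by the image of $h_1$ tends to the line spanned by $x$. Any large $j$ thus gives the required vector.
\end{proof}

\subsection{The fibration}

\begin{prop}\label{prop:fibration}
Let $h\in\Lambda_0$ be a vector with $q(h)=e_nd^2$, where $d\ge1$, and let $p$ be a very general point of $\Omega_0\cap h^\perp$. For every $p'\in\Omega\cap\P(\Lambda_\C)\cap h^\perp$ close to $p$, the variety $Y_{p'}$ is projective and has a rational Lagrangian fibration.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ell}, we have
$$
\NS(M_p)_\Q=\Pi,\qquad\text{where}\quad\Pi=\Q h\oplus\Q\ell,
$$
and the vector $h+d\ell\in\Pi$ is isotropic. The varieties $M_p$ and $Y_{p'}$ are projective by \ref{F:local}. We claim that some member $Y'$ of $\gM$ with period $p$ has a Lagrangian fibration whose class lies in $\Pi$.

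If $m=2$, the members of $\gM$ are of OG10-type. By \ref{F:nef} and \ref{F:bir}, we can choose one with period $p$, together with its marking, so that $h+d\ell$ or its opposite is nef. The claim follows from \ref{F:SYZ}.

If $m=3$, we apply \ref{F:nef} to the $\Q$-factorial terminal variety $M_p$. It has a $\Q$-factorial terminal birational model $M'$ on which a nonzero isotropic class $f\in\Pi$ is nef. By \ref{F:bir} and \ref{F:SYZ}, this class defines a Lagrangian fibration $M'\to B$. The birational action of $G$ on $M'$ is trivial on $\NS(M')$, so it is biregular and descends to $B$. A terminalization $Y'$ of $M'/G$ then has a Lagrangian fibration $Y'\to B/G$. By \ref{F:simult} and \ref{F:bir}, the birational map $M'/G\dashrightarrow M_p/G$ gives $Y'$ a marking for which it belongs to $\gM$, has period $p$, and has fibration class proportional to $f$. This proves the claim.

The period $p'$ is orthogonal to $h$ by assumption, and to $\ell$ because $\ell$ is orthogonal to $\Lambda$. The fibration class thus remains of type $(1,1)$ on the small deformation of $Y'$ with period $p'$. By \ref{F:open}, this deformation has a Lagrangian fibration, and it is bimeromorphic to $Y_{p'}$.
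\end{proof}

\subsection{Lagrangian coverings}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:main}}]
An even integer that is $e_n$ times the square of a rational number is $e_n$ times the square of an integer. We may therefore assume that $h$ is primitive. By Lemma~\ref{lemm:lattice}, there is an isometry $H^2(X,\Z)\simeq\Lambda$ that sends $h$ to a vector $h'\in\Lambda_0$ with $\Omega_0\cap h'^\perp\neq\varnothing$. Let $p$ be a very general point of this intersection.

By Theorem~\ref{thm:stratum}, the small deformations of the pair $(X_p,h')$ are the manifolds $X_{p'}$, with $p'\in\Omega\cap\P(\Lambda_\C)\cap h'^\perp$ close to $p$. Each of them is the normalization of a component of $\Sing(Y_{p'})$ of type $N_k$, and $Y_{p'}$ has a rational Lagrangian fibration by Proposition~\ref{prop:fibration}. They are Lagrangian covered by Proposition~\ref{prop:reduction}, and so is $X$ by Lemma~\ref{lemm:defclass}.
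\end{proof}

\begin{rema}\label{rem:limits}
The hypothesis on $q(h)$ is exactly the condition for the plane $\Q h\oplus\Q\ell$ to contain a nonzero isotropic vector. The restriction on $n$ comes from the divisor $E$. For $m\ge4$, the moduli space $M$ is terminal and the analogue of the Prym locus $P$ has codimension $(m-1)(m-2)>2$, so our construction of $E$ does not extend.
\end{rema}

The hypothesis of Theorem~\ref{thm:main} only says that the rational quadratic space $\NS(X)_\Q$ represents $e_n$. This has the following consequence.

\begin{coro}
A projective \hk\ manifold $X$ of $\mathrm{K3}^{[n]}$-type is Lagrangian covered in each of the following cases:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $n=3$ and $H^2(X,\Q)$ is Hodge isometric to the second cohomology of an EPW cube;
\item $n=4$ and $H^2(X,\Q)$ is Hodge isometric to the second cohomology of an LLSvS eightfold;
\item $n\in\{3,4,6\}$ and $X$ has Picard number at least $4$.
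\end{enumerate}
\end{coro}

\begin{proof}
EPW cubes and LLSvS eightfolds have polarizations of square $4$ and $2$ respectively. An indefinite nondegenerate rational quadratic form of rank at least $4$ represents every nonzero rational number.
\end{proof}

For sixfolds, we can also identify the class of the covering subvarieties.

\begin{coro}
Let $(X,h)$ be a very general polarized manifold of $\mathrm{K3}^{[3]}$-type such that $q(h)$ is a perfect square. Then $X$ is covered by Lagrangian threefolds whose class is a positive multiple of
$$
12h^3-q(h)\,h\,c_2(X).
$$
\end{coro}

\begin{proof}
Let $W\subseteq X$ be a Lagrangian subvariety. The Looijenga--Lunts--Verbitsky decomposition of $H^\bullet(X,\Q)$ has two summands: the Verbitsky component and $\bigwedge^2(H^2(X,\Q)\oplus U)$, where $U$ is a hyperbolic plane. The Hodge classes of degree $6$ in the second summand form the line $\bigwedge^2U$ (\cite[Section~2]{Riz25}). Cup product with the symplectic class preserves both summands, annihilates $[W]$, and is injective on $\bigwedge^2U$. Hence $[W]$ lies in the Verbitsky component, and \cite[Proposition~2.6]{Riz25} gives its class.
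\end{proof}

\end{document}
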